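\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\DeclareMathOperator{\Gr}{Gr}
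\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Real decentralized pole placement can fail with more gains than states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Wang, real static output feedback places the poles of a generic linear system as soon as there are more gains than states. In 1994 Wang extended this to decentralized feedback, provided the channels all have the same number of inputs or all have the same number of outputs. Our main result is that the theorem is false without this proviso. With two channels and $18$ gains, an open set of systems with $17$ states cannot even be stabilized in discrete time. With more channels, the surplus of gains in such examples grows linearly with the number of states.

We then turn to the case of equally many gains and states. We show that generic pole placement fails there whenever two channels have the same size. This determines the exact range of generic pole placement for two or more identical channels.
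\end{abstract}

\maketitle

\section{Introduction}

We study the two hypotheses under which real decentralized output feedback is known, by work of Wang \cite{Wang1994}, to place the poles of a generic linear system. Part \ref{part:Below}, summarized in Section \ref{sec:IntroBelow}, concerns a hypothesis on the sizes of the channels, which Wang imposes when there are more gains than states. We prove that it cannot be removed (Theorem \ref{thm:A}), even at the price of any fixed number of additional gains (Corollary \ref{cor:B}).

Part \ref{part:Critical}, summarized in Section \ref{sec:IntroCritical}, concerns a parity hypothesis, which Wang imposes when there are as many gains as states. This hypothesis is violated whenever two channels have the same size, and we prove that the conclusion then fails as well (Theorem \ref{thm:C}). In both parts, the systems we construct lie close to a degenerate system that is easier to analyze.

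\subsection{Background: Decentralized pole placement}\label{sec:IntroBackground}

A \emph{channel structure} is a list $\cc=((m_1,p_1),\ldots,(m_r,p_r))$ of pairs of positive integers. The $i$-th channel has $m_i$ inputs and $p_i$ outputs. Put
\[
m=\sum_i m_i,\qquad p=\sum_i p_i,\qquad N=\sum_i m_ip_i.
\]
A \emph{system with $n$ states} is a triple $(A,B,C)\in\R^{n\times n}\times\R^{n\times m}\times\R^{p\times n}$. A \emph{decentralized feedback} is a real block diagonal matrix $K=\mathrm{diag}(K_1,\ldots,K_r)$, where $K_i$ has size $m_i\times p_i$. Its $N$ free entries are the \emph{gains}. The \emph{poles} of the closed loop are the eigenvalues of $A+BKC$.

\begin{definition}
The pair $(\cc,n)$ is \emph{generically assignable} if, for all systems in a nonempty Zariski open set, every real monic polynomial of degree $n$ is the characteristic polynomial of $A+BKC$ for some decentralized feedback $K$.

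The pair $(\cc,n)$ is \emph{obstructed} if, for all systems in a nonempty Euclidean open set and all decentralized feedbacks $K$, the matrix $A+BKC$ has an eigenvalue of modulus greater than $1$.
\end{definition}

Thus an obstructed pair has an open set of systems that cannot be stabilized in discrete time. In particular, it is not generically assignable.

Counting parameters shows that generic assignability requires $n\le N$. If complex gains are allowed, this inequality is also sufficient \cite{Wang1994,RRW1995}; the case of one channel is due to Brockett--Byrnes \cite{BB1981}. For real gains and one channel, Wang \cite{Wang1992} proved that $n<N$ is sufficient. His result for several channels is the following.

\begin{thm}[{\cite{Wang1994}}]\label{thm:Wang}
The pair $(\cc,n)$ is generically assignable in each of the following cases:
\begin{enumerate}
    \item $n<N$, and either $m_1=\cdots=m_r$ or $p_1=\cdots=p_r$;\label{it:WangEqual}
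    \item $n\le N$, and the complex variety $\prod_i\Gr(p_i,m_i+p_i)$ has odd degree in its Pl\"ucker--Segre embedding.\label{it:WangOdd}
\end{enumerate}
\end{thm}

This leaves the question of whether $n<N$ is sufficient for every channel structure, as it is for one channel. To our knowledge the question has been open since \cite{Wang1994}.

\subsection{Background: Base points}\label{sec:IntroBasePoints}

Replacing each $K_i$ by its graph compactifies the space of feedbacks to a product $X$ of real Grassmannians, of dimension $N$. The closed-loop characteristic polynomial extends to $X$, up to scale. A point of $X$ where it vanishes identically is a \emph{base point}, or \emph{dependent compensator}. If the coefficients of the polynomial have independent differentials at a base point, then every polynomial occurs nearby, up to scale.

A base point is a solution of $n+1$ equations on $X$, so complex base points exist when $n<N$. Under the hypothesis of Theorem \ref{thm:Wang}\eqref{it:WangEqual}, linear algebra produces a real one. For unequal channels, we will find systems with $n<N$ that have no real base point at all.

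\subsection{Part \ref{part:Below}: More gains than states}\label{sec:IntroBelow}

Call two channels a \emph{quaternionic pair} if their sizes $(m_i,p_i)$ are
\[
(4a-1,\,1)\quad\text{and}\quad(4b-3,\,3)\qquad\text{for some integers }b>a\ge1.
\]

\begin{thmx}\label{thm:A}
Suppose that $\cc$ contains $q\ge1$ disjoint quaternionic pairs, and let $n\ge N-q$. Then $(\cc,n)$ is obstructed.

If $\cc$ also contains a channel of size $(2,2)$, then there is in addition a nonempty open set of systems with $n$ states for which $A+BKC$ has an eigenvalue with positive real part, for every decentralized feedback $K$.
\end{thmx}

\begin{ex}\label{ex:Smallest}
The smallest quaternionic pair is $\cc=((3,1),(5,3))$. It has $N=18$ gains, and $(\cc,17)$ is obstructed. Adding a channel of size $(2,2)$ gives $22$ gains, and an open set of systems with $21$ states that cannot be stabilized in continuous time.
\end{ex}

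For channels with a bounded number of outputs, Theorem \ref{thm:A} identifies the order of magnitude of the surplus of gains that is needed in the worst case: it is linear in $n$.

\begin{corx}\label{cor:B}
For every $n\ge17$ there is a channel structure $\cc$ with all $p_i\le3$ and
\[
N=n+\lfloor n/17\rfloor
\]
such that $(\cc,n)$ is obstructed. On the other hand, if all $p_i\le P$ and $N>(1+\frac12+\cdots+\frac1P)\,n$, then $(\cc,n)$ is generically assignable.
\end{corx}

The proof of Theorem \ref{thm:A} starts from a degenerate system that is linear over the quaternions. Its base points come in orbits of the group of unit quaternions, and these orbits have dimension $3$. We show that a generic such system therefore has no real base point, although its characteristic polynomial has only $N-2$ coefficients. It is a limit of ordinary systems with $N-1$ states, and those close to the limit always have a very large pole.

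\subsection{Part \ref{part:Critical}: As many gains as states}\label{sec:IntroCritical}

\begin{thmx}\label{thm:C}
Suppose that two channels of $\cc$ have the same size, and let $n\ge N$. Then $(\cc,n)$ is obstructed.
\end{thmx}

Together with Theorem \ref{thm:Wang}\eqref{it:WangEqual}, this gives a complete answer for identical channels.

\begin{corx}\label{cor:D}
Suppose that $\cc$ consists of $r\ge2$ channels of the same size. Then $(\cc,n)$ is generically assignable if $n<N$, and obstructed if $n\ge N$.
\end{corx}

\begin{ex}\label{ex:Scalar}
Take two channels of size $(1,1)$ and $n=2$. For $A=\left(\begin{smallmatrix}0&2\\2&0\end{smallmatrix}\right)$ and $B=C=I$, the eigenvalues of $A+K$ differ by at least $4$, so they do not both lie in the unit disc.

The same channel structure shows that Theorem \ref{thm:C} has no analogue for stabilization in continuous time. For generic $B$ and $C$, choose $K_1$ with $K_1(CB)_{11}=-1$, and choose $K_2$ small and of the sign that makes $\det(KCB)$ positive. Then both eigenvalues of $BKC$ have negative real part, and so do those of $A+tBKC$ for large $t$.
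\end{ex}

\subsection{Relation to earlier work}

Further sufficient conditions for real decentralized pole placement were given by Leventides--Karcanias \cite{LK1995}, and dynamic feedback was treated by Ravi--Rosenthal--Wang \cite{RRW1995}. For one channel, failures of generic real pole placement with $n=N$ were found by Willems--Hesselink \cite{WH1978}, Rosenthal--Sottile \cite{RS1998} and Eremenko--Gabrielov \cite{EG2002}. The corresponding question about stabilization goes back to Byrnes--Anderson \cite{BA1984}; see \cite{Eremenko2026} for the problem and \cite{Ferudun2026,Twelve2026} for recent cases. None of these one-channel examples has $n<N$, and by \cite{Wang1992} none can.

Several of our tools come from this literature. The Grassmannian compactification is that of \cite{BB1981,Wang1994}, and the Wronskian examples are those of \cite{RS1998,EG2002}. The passage from one unattainable polynomial to an open set of unstabilizable systems follows \cite{BA1984}. Two further ideas are adapted from the construction of nonsingular bilinear maps \cite{Milgram1967,Lam1968}: using quaternions to save real equations, and correcting a skew-symmetric map by symmetric terms along the diagonal.

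\begin{remark}
We do not determine the exact range of generic assignability for an arbitrary channel structure. In particular, the constants in Corollary \ref{cor:B} do not match, and we do not know whether some absolute constant $c$ makes $N>cn$ sufficient for all channel structures. We prove nothing new about a single channel.
\end{remark}

\subsection{Outline of the paper}
Section \ref{sec:Background} translates our statements into statements about polynomial matrices. In Section \ref{sec:Singular} we bound the dimensions of several families of singular polynomial matrices. Section \ref{sec:Quaternionic} uses these bounds to prove Theorem \ref{thm:A} and Corollary \ref{cor:B}. Section \ref{sec:Equal}, which relies only on Section \ref{sec:Background}, proves Theorem \ref{thm:C}. Theorem \ref{thm:Wang} is used only for the positive statements in Corollaries \ref{cor:B} and \ref{cor:D}.

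\part{More gains than states}\label{part:Below}

\section{Background: Polynomial matrices and their limits}\label{sec:Background}

\subsection{Plants}

\begin{notation}\label{not:Basic}
Given a channel structure $\cc$, we use the following notation.
\begin{itemize}
    \item $W_i$ is a real vector space of dimension $m_i+p_i$, and $W=W_1\oplus\cdots\oplus W_r$.
    \item $X=\prod_i\Gr(p_i,W_i)$ is the product of the real Grassmannians. It is compact of dimension $N$.
    \item For a linear map $M:W\to\R[s]^p$ and a point $L=(L_1,\ldots,L_r)\in X$, we write $\chi_{M,L}\in\R[s]$ for the determinant of the images under $M$ of a basis of $L_1\oplus\cdots\oplus L_r$. It is defined up to a nonzero real factor.
\end{itemize}
We call $L$ a \textbf{base point} of $M$ if $\chi_{M,L}=0$. We say that $M$ \textbf{avoids} a nonzero polynomial $\varphi$ if $\chi_{M,L}\notin\R\varphi$ for all $L\in X$. Note that this implies that $M$ has no base point.
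\end{notation}

\begin{definition}\label{def:Plant}
A linear map $M:W\to\R[s]^p$ is a \textbf{plant of order $n$} if each $W_i$ has a basis, containing $p_i$ distinguished vectors, with the following property. In the matrix of $M$, the minor on the $p$ distinguished columns has degree $n$, and every other maximal minor has degree less than $n$.

A \textbf{limit plant of order $n$} is a coefficientwise limit of a sequence of plants of order $n$ whose entries have bounded degree.
\end{definition}

For a limit plant of order $n$, every $\chi_{M,L}$ has degree at most $n$.

\begin{ex}\label{ex:Wronskian}
For one channel of size $(m,p)$, let $W=\R[s]_{<m+p}$ and $M(f)=(f,f',\ldots,f^{(p-1)})$. The Wronskian of $j$ monomials $s^{e_1},\ldots,s^{e_j}$ is
\begin{equation}\label{eq:Wronskian}
\prod_{\alpha<\beta}(e_\beta-e_\alpha)\cdot s^{e_1+\cdots+e_j-\binom j2}.
\end{equation}
For distinct monomials in $W$, its degree is at most $j(m+p-j)$, with equality only for the $j$ highest monomials. Taking $j=p$ shows that $M$ is a plant of order $mp$. It has no base point, since linearly independent polynomials have nonzero Wronskian. We call it the \emph{Wronskian plant}.
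\end{ex}

\begin{ex}\label{ex:TwoByTwo}
For one channel of size $(2,2)$, identify $W$ with $\C^2$ and $\R[s]^2$ with $\C[s]$, and let
\[
M(x,y)=x(s^2+i)+ys.
\]
This is a plant of order $4$. If $L$ has real basis $(x,y),(x',y')$, and $w=\bar xy'-y\bar x'$, then
\[
\chi_{M,L}=\im(\bar xx')(s^4+1)+\im(w)s^3+\im(\bar yy')s^2-\re(w)s.
\]
Suppose this is constant. Then $\im(\bar xx')=0$, so we may choose the basis with $x'=0$ and $y'\neq0$. Now $w=0$ gives $x=0$, and $\im(\bar yy')=0$ makes the basis dependent. Hence $M$ avoids the polynomial $1$. (That generic stabilization fails for this channel with four states is known \cite{BA1984}.)
\end{ex}

\begin{lem}\label{lem:Operations}
\hfill
\begin{enumerate}
    \item A limit plant of order $n$ is a limit plant of every order $n'>n$. If it has no base point, then it avoids $s^{n'}$.\label{it:Raise}
    \item Let $M_1,M_2$ be limit plants of orders $n_1,n_2$ without base points. Then $M_1\oplus M_2$ is a limit plant of order $n_1+n_2$ without base points, for the concatenated channel structure.\label{it:Sum}
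    \item In \eqref{it:Sum}, if $M_1$ avoids $1$, then so does $M_1\oplus M_2$. If $M_1$ avoids $(s-s_0)^{n_1}$, then $M_1\oplus M_2$ avoids $(s-s_0)^{n_1+n_2}$.\label{it:SumAvoids}
\end{enumerate}
\end{lem}

\begin{proof}
For \eqref{it:Raise}, multiply the first row of the $\nu$-th plant in an approximating sequence by $(1+s/\nu)^{n'-n}$. The second assertion holds because each $\chi_{M,L}$ is nonzero of degree less than $n'$.

The nonzero maximal minors of a direct sum are products of maximal minors of the summands, and
\[
\chi_{M_1\oplus M_2,(L,L')}=\chi_{M_1,L}\cdot\chi_{M_2,L'}.
\]
This gives \eqref{it:Sum}. It also gives \eqref{it:SumAvoids}, since the two factors have degrees at most $n_1$ and $n_2$.
\end{proof}

\subsection{From a limit plant to an open set of systems}

\begin{prop}\label{prop:Transfer}
Let $M$ be a limit plant of order $n$ for $\cc$.
\begin{enumerate}
    \item If $M$ avoids $(s-s_0)^n$ for some $s_0\in\R$, then $(\cc,n)$ is obstructed.\label{it:Disc}
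    \item If $M$ avoids $1$, then for all systems with $n$ states in some nonempty open set, and all decentralized feedbacks $K$, the matrix $A+BKC$ has an eigenvalue with positive real part.\label{it:HalfPlane}
\end{enumerate}
\end{prop}

\begin{proof}
Let $\varphi$ be the avoided polynomial. We compute determinants using orthonormal bases of the $L_i$, which form a compact set. Avoiding $\varphi$ is therefore an open condition on polynomial matrices of bounded degree, and we may assume that $M$ is a plant.

In the bases of Definition \ref{def:Plant}, write $M=[\,D\ \ E\,]$, where $D$ consists of the distinguished columns. By Cramer's rule, $D^{-1}E$ vanishes at $s=\infty$. We use Fuhrmann's realization \cite{Fuhrmann1976}. The space $V=\R[s]^p/D\R[s]^p$ has dimension $n$. Let $A$ be multiplication by $s$ on $V$, let $Bu$ be the class of $-Eu$, and let $C$ send the class of $x$ to the coefficient of $s^{-1}$ in the expansion of $D^{-1}x$ at infinity. Then $\det(sI-A)$ is a constant multiple of $\det D$. Also, $CA^jB$ is the coefficient of $s^{-j-1}$ in $-D^{-1}E$, so
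\[
C(sI-A)^{-1}B=-D^{-1}E.
\]

Bases of the $L_i$ give block diagonal matrices $Y$ and $U$, of sizes $p\times p$ and $m\times p$, with $\chi_{M,L}=\det(DY+EU)$. For an arbitrary system $\Sigma=(A,B,C)$, put
\[
\chi_{\Sigma,L}=\det\begin{pmatrix}sI-A&BU\\ C&Y\end{pmatrix}=\det(sI-A)\det\big(Y-C(sI-A)^{-1}BU\big).
\]
For the system just constructed, this is a nonzero constant times $\chi_{M,L}$. For $Y=I$ and $U=K$, it is the characteristic polynomial of $A+BKC$.

By compactness, our system has an open neighborhood $\mathcal U$, and $[\varphi]\in\mathbb P(\R[s]_{\le n})$ has a neighborhood $\mathcal V$, such that $\chi_{\Sigma,L}\ne0$ and $[\chi_{\Sigma,L}]\notin\mathcal V$ for all $\Sigma\in\mathcal U$ and $L\in X$.

In case \eqref{it:Disc}, there is $\delta>0$ such that $\mathcal V$ contains every real polynomial of degree $n$ whose roots all satisfy $\abs{s-s_0}\le\delta$. The image of $\mathcal U$ under $(A,B,C)\mapsto((A-s_0I)/\delta,\,B/\delta,\,C)$ is the required open set.

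In case \eqref{it:HalfPlane}, there is $R>0$ such that $\mathcal V$ contains every real polynomial of degree $n$ whose roots all satisfy $\abs{s}\ge R$. We take the image of $\mathcal U$ under $(A,B,C)\mapsto(A+RI,\,B,\,C)$.
\end{proof}

\section{Families of singular polynomial matrices}\label{sec:Singular}

In this section we count the conditions imposed by the identical vanishing of certain determinants. Dimensions of real sets are semialgebraic dimensions; see \cite[Secs. 2.8, 9.3]{BCR1998}.

\subsection{A linear space of nonsingular matrices}

\begin{lem}\label{lem:Toeplitz}
Let $d\ge2$ and $k\ge1$. There is a complex vector space $\cT_{d,k}$ of $d\times d$ matrices over $\C[s]$, of dimension $dk$, such that:
\begin{enumerate}
    \item the first column of each element has degree at most $k-1$, and the other columns have degree at most $k$;
    \item each element is Toeplitz, that is, constant along diagonals;
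    \item each nonzero element has nonzero determinant.
\end{enumerate}
\end{lem}

\begin{proof}
Put $s=t^d$, so that $\C[t]$ is a free $\C[s]$-module with basis $1,t,\ldots,t^{d-1}$. Let $\cT_{d,k}$ consist of the matrices of multiplication by the polynomials $y=\sum_\nu y_\nu t^\nu$ of degree less than $dk$. For $0\le e,j<d$, the entry in row $e$ and column $j$ is
\[
\sum_{\nu\ge0}y_{d\nu+e-j}\,s^\nu.
\]
This gives the first two properties. The third holds because multiplication by $y\ne0$ is injective.
\end{proof}

We apply Lemma \ref{lem:Toeplitz} through the following standard observation.

\begin{lem}\label{lem:Cone}
Let $Z$ be the zero set of homogeneous polynomials on a finite-dimensional real vector space $V$. Suppose that their only common zero on some $c$-dimensional complex subspace of $V\otimes\C$ is the origin. Then $Z$ has codimension at least $c$ in $V$.
\end{lem}

\begin{proof}
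Every component of the complex zero set is a cone, and it meets the subspace in dimension $0$. It therefore has complex codimension at least $c$. The dimension of $Z$ is at most the complex dimension of the complex zero set.
\end{proof}

\subsection{Five codimension bounds}

Let $\HH$ be the algebra of quaternions. We identify it with $\R^4$ using the basis $1,\qi,\qj,\qk$, so that four elements of $\HH[s]$ have a determinant in $\R[s]$. Left or right multiplication by $u\in\HH$ has determinant $\abs u^4$. The real hyperplane of $\HH$ with normal vector $u$ is $u\cdot\im\HH=\im\HH\cdot u$.

\begin{prop}\label{prop:Codimensions}
Let $k\ge1$. In \eqref{it:General}--\eqref{it:RankOne}, let $f$ range over $\HH[s]_{\le k-1}$ and let $g,g_1,g_2,g_3$ range over $\HH[s]_{\le k}$.
\begin{enumerate}
    \item Among real $2\times2$ polynomial matrices with column degrees at most $k-1$ and $k$, the singular ones have codimension at least $2k$.\label{it:TwoByTwo}
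    \item The equation $\det(f,g_1,g_2,g_3)=0$ defines a set of codimension at least $4k$.\label{it:General}
    \item Inside the linear space $g_1\qi+g_2\qj+g_3\qk=0$, the same equation defines a set of codimension at least $4k$.\label{it:Relation}
    \item If $\iota\in\HH$ and $\iota^2=-1$, then $\det(f,g_1,g_1\iota,g_3)=0$ defines a set of triples $(f,g_1,g_3)$ of codimension at least $4k$.\label{it:ComplexLine}
    \item The equation $\det(f,g\qi,g\qj,g\qk)=0$ defines a set of pairs $(f,g)$ of codimension at least $2k$.\label{it:RankOne}
\end{enumerate}
\end{prop}

\begin{proof}
For \eqref{it:TwoByTwo} and \eqref{it:General}, apply Lemma \ref{lem:Cone} to $\cT_{2,k}$ and $\cT_{4,k}$.

\medskip
\noindent\textit{Proof of \eqref{it:Relation}.} Identify $\HH\otimes\C$ with the algebra of complex $2\times2$ matrices. Then $\qi,\qj,\qk$ form a basis of the matrices of trace zero. After an invertible complex linear substitution in $g_1,g_2,g_3$, the relation therefore becomes
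\begin{equation}\label{eq:Relation}
g_1\begin{pmatrix}0&1\\0&0\end{pmatrix}+g_2\begin{pmatrix}1&0\\0&-1\end{pmatrix}+g_3\begin{pmatrix}0&0\\-1&0\end{pmatrix}=0.
\end{equation}
It says that the left column of $g_j$ equals the right column of $g_{j+1}$, for $j=1,2$.

Read the entries of a $2\times2$ matrix row by row, as coordinates numbered $0,1,2,3$. Let $(T_{e,j})_{0\le e,j\le3}$ be the matrix with columns $f,g_1,g_2,g_3$ in these coordinates. Our changes of coordinates preserve the degree bounds, and they multiply the determinant by a nonzero constant. Equation \eqref{eq:Relation} now reads
\[
T_{e,j}=T_{e+1,j+1}\qquad\text{for }e\in\{0,2\}\text{ and }j\in\{1,2\}.
\]
Every Toeplitz matrix satisfies these equations. So the complexified linear space contains $\cT_{4,k}$, and Lemma \ref{lem:Cone} applies.

\medskip
\noindent\textit{Proof of \eqref{it:ComplexLine}.} Here we count real points directly. Right multiplication by $\iota$ makes $\HH$ a complex vector space, which we identify with $\C^2$. Write $[\cdot,\cdot]$ for the complex determinant. Up to a nonzero real constant,
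\begin{equation}\label{eq:ComplexLine}
\det(f,g_1,g_1\iota,g_3)=\im\big(\overline{[g_1,f]}\,[g_1,g_3]\big),
\end{equation}
where conjugation fixes $s$. It suffices to check this for constant vectors. There both sides are invariant under $\mathrm{SL}_2(\C)$, and the identity is clear for $g_1=0$ and for $g_1=(1,0)$.

The locus $g_1=0$ has codimension $4k+4$. Otherwise write $g_1=hu$, where $h\in\C[s]$ and $u\in\C[s]^2$ has coprime entries, of maximal degree $e\le k$. Then $\deg h\le k-e$. For fixed $e$, these $g_1$ form a set of complex dimension at most
\[
2(e+1)+(k-e+1)-1=k+e+2,
\]
hence of real codimension at least $2(k-e)$.

Fix such a $g_1$. Since $k\ge e$ and the entries of $u$ are coprime, the maps
\[
f\mapsto[u,f]\in\C[s]_{\le k+e-1}\qquad\text{and}\qquad g_3\mapsto[u,g_3]\in\C[s]_{\le k+e}
\]
are surjective. Indeed, their kernels are $u\,\C[s]_{\le k-e-1}$ and $u\,\C[s]_{\le k-e}$, and the dimensions match. By \eqref{eq:ComplexLine}, our equation says that the real $2\times2$ matrix with columns $[u,f]$ and $[u,g_3]$ is singular. By \eqref{it:TwoByTwo}, this has codimension at least $2(k+e)$ in the pairs $(f,g_3)$. The total codimension is at least $2(k-e)+2(k+e)=4k$.

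\medskip
\noindent\textit{Proof of \eqref{it:RankOne}.} Write $f^{[0]},\ldots,f^{[3]}$ and $g^{[0]},\ldots,g^{[3]}$ for the real coordinates. Factoring out left multiplication by $g$ gives
\[
\det(f,g\qi,g\qj,g\qk)=\abs g^2\sum_{e=0}^3f^{[e]}g^{[e]}.
\]
So the real zero set is that of $\sum_ef^{[e]}g^{[e]}$. When the last two coordinates of $f$ and $g$ vanish, this sum is the determinant of
\[
\begin{pmatrix}f^{[0]}&-g^{[1]}\\ f^{[1]}&g^{[0]}\end{pmatrix}.
\]
We conclude by applying Lemma \ref{lem:Cone} to the resulting copy of $\cT_{2,k}$.
\end{proof}

\section{Quaternionic limit plants}\label{sec:Quaternionic}

\begin{notation}\label{not:Quaternionic}
Fix integers $b>a\ge1$ and the channel structure $((4a-1,1),(4b-3,3))$. Put $k=a+3b-3$, so that
\[
N=(4a-1)+3(4b-3)=4k+2.
\]
We take $W_1=\HH^a$ and $W_2=\HH^b$, as right $\HH$-modules. Let $\cP$ be the real vector space of pairs $M=(F,G)$ of right $\HH$-linear maps
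\[
F:\HH^a\to\HH[s]_{\le k-1},\qquad G:\HH^b\to\HH[s]_{\le k}.
\]
We regard $M$ as the real linear map $(x,y)\mapsto Fx+Gy$ from $W_1\oplus W_2$ to $\R[s]^4$.
\end{notation}

\subsection{Absence of base points}

\begin{prop}\label{prop:NoBasePoints}
The elements of $\cP$ that have a base point form a semialgebraic set of positive codimension.
\end{prop}

\begin{proof}
Let $Z=\{(M,L)\in\cP\times X:\chi_{M,L}=0\}$, and let $Z_L\subseteq\cP$ be its fiber over $L$. Let $\rho(L)\in\{1,2,3\}$ be the dimension over $\HH$ of the submodule spanned by $L_2$. Choose a basis $x$ of $L_1$ and a basis $y_1,y_2,y_3$ of $L_2$. Then
\[
\chi_{M,L}=\det(f,g_1,g_2,g_3),\qquad\text{where }f=Fx\text{ and }g_j=Gy_j.
\]
The value $f$ can be prescribed freely, and so can the values of $G$ on vectors that are independent over $\HH$.

\medskip
\noindent\textit{Claim 1.} If $\rho(L)\ge2$, then $Z_L$ has codimension at least $4k$ in $\cP$.

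\smallskip
If $\rho(L)=3$, this is Proposition \ref{prop:Codimensions}\eqref{it:General}. If $\rho(L)=2$, there is a nontrivial relation $y_1\lambda_1+y_2\lambda_2+y_3\lambda_3=0$, unique up to right multiplication. The triples $(g_1,g_2,g_3)$ that occur are exactly those satisfying the same relation. The real span $\Lambda$ of the $\lambda_j$ has dimension $2$ or $3$, since the $y_j$ are independent over $\R$.

If $\dim\Lambda=3$, we multiply the relation on the right so that $\Lambda=\im\HH$. After a real change of basis of $L_2$, we have $(\lambda_1,\lambda_2,\lambda_3)=(\qi,\qj,\qk)$, and Proposition \ref{prop:Codimensions}\eqref{it:Relation} applies.

If $\dim\Lambda=2$, a real change of basis gives $\lambda_3=0$. Then $y_2=y_1\lambda$ for some $\lambda\in\HH\setminus\R$. Replacing $y_2$ by a real combination of $y_1$ and $y_2$, we may assume that $\lambda^2=-1$. The vectors $y_1,y_3$ are independent over $\HH$, so Proposition \ref{prop:Codimensions}\eqref{it:ComplexLine} applies. This proves Claim 1.

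\medskip
\noindent\textit{Claim 2.} We have $\dim Z\le\dim\cP+2$.

\smallskip
By Claim 1, the part of $Z$ over $\{\rho\ge2\}$ has dimension at most $\dim\cP+N-4k=\dim\cP+2$.

If $\rho(L)=1$, then $L_2=y\cdot\im\HH$ for some nonzero $y\in\HH^b$. Real multiples of $y$ give the same subspace, so these $L$ form a set of dimension at most $(4a-1)+(4b-1)$. By Proposition \ref{prop:Codimensions}\eqref{it:RankOne}, each $Z_L$ has codimension at least $2k$. Since $b>a$, we have
\[
(4a+4b-2)-2k=4-2(b-a)\le2.
\]
This proves Claim 2.

\medskip
The unit quaternions act on $X$ by right multiplication. Every orbit has dimension $3$, because the stabilizer of a real line in $\HH^a$ is $\{\pm1\}$. Since $M$ is $\HH$-linear and right multiplication by a unit quaternion has determinant $1$, the set of base points of $M$ is a union of orbits. Thus every nonempty fiber of $Z\to\cP$ has dimension at least $3$. By Claim 2, the image has dimension at most $\dim\cP-1$.
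\end{proof}

\subsection{Deformation to a plant}

\begin{prop}\label{prop:Block}
For the channel structure of Notation \ref{not:Quaternionic}, there is a limit plant $M$ of order $N-1$ such that $\chi_{M,L}$ is nonzero of degree at most $N-3$, for every $L\in X$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:NoBasePoints}, we can choose $M=(F,G)\in\cP$ that has no base point, and such that the coefficient $G_k:\HH^b\to\HH$ of $s^k$ in $G$ is nonzero. Each $\chi_{M,L}$ has degree at most $(k-1)+3k=N-3$.

The map $G_k$ is $\HH$-linear, hence surjective. So its last three real rows form a matrix $G'$ of rank $3$. Choose a nonzero real linear form $\ell$ on $W_1$, and define
\[
M_\eps(x,y)=Fx+Gy+\eps s^{k+1}\ell(x),
\]
where the new term is added to the first of the four real rows. The rows of $M_\eps$ have degrees at most $k+1,k,k,k$. Their coefficients in these degrees form the matrix
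\begin{equation}\label{eq:Leading}
\begin{pmatrix}\eps\ell&0\\0&G'\end{pmatrix}.
\end{equation}
Hence every maximal minor of $M_\eps$ has degree at most $4k+1$, and its coefficient of $s^{4k+1}$ is the corresponding minor of \eqref{eq:Leading}.

Extend bases of $\ker\ell\subset W_1$ and $\ker G'\subset W_2$ by one and three distinguished vectors, respectively. For $\eps\ne0$, the only nonzero maximal minor of \eqref{eq:Leading} is then the one on the distinguished columns. So $M_\eps$ is a plant of order $4k+1=N-1$, and $M_\eps\to M$ as $\eps\to0$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:A} and Corollary \ref{cor:B}}

We now return to an arbitrary channel structure $\cc$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take the limit plant of Proposition \ref{prop:Block} for each of the $q$ quaternionic pairs, and the Wronskian plant for each remaining channel. Let $M$ be their direct sum. By Lemma \ref{lem:Operations}, $M$ is a limit plant of order $N-q$, hence also of order $n$. Every $\chi_{M,L}$ is nonzero of degree at most $N-3q<n$. So $M$ avoids $s^n$, and $(\cc,n)$ is obstructed by Proposition \ref{prop:Transfer}\eqref{it:Disc}.

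If there is a channel of size $(2,2)$, use Example \ref{ex:TwoByTwo} for that channel in place of the Wronskian plant. Then $M$ avoids $1$, by Lemma \ref{lem:Operations}\eqref{it:SumAvoids}, and Proposition \ref{prop:Transfer}\eqref{it:HalfPlane} gives the second statement.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
Let $q=\lfloor n/17\rfloor$. Take $q$ copies of the pair in Example \ref{ex:Smallest}, together with $n-17q$ channels of size $(1,1)$. Then $N=n+q$, and Theorem \ref{thm:A} applies.

For the second statement, let $1\le j\le P$. Discard the channels with fewer than $j$ outputs, and keep only $j$ outputs in each of the others. This leaves $N_j=j\sum_{p_i\ge j}m_i$ gains, and
\[
\sum_{j=1}^P\frac{N_j}{j}=N.
\]
By hypothesis, $N_j>n$ for some $j$. We set the discarded gains to zero and apply Theorem \ref{thm:Wang}\eqref{it:WangEqual} to the remaining ones.
\end{proof}

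\part{As many gains as states}\label{part:Critical}

To prove Theorem \ref{thm:C}, we couple two copies of the Wronskian plant. The resulting characteristic polynomial is a nearly skew-symmetric bilinear expression in two Wronskians $F$ and $G$. If it were a multiple of $(s+1)^n$, each cluster of roots of $FG$ would contain equally many roots of $F$ and of $G$. We arrange the signs so that $FG$ would also have an odd number of positive roots, which is incompatible with this.

\section{Two channels of the same size}\label{sec:Equal}

\begin{notation}\label{not:Equal}
Until Section \ref{sec:ProofOfC}, we consider two channels, each of size $(m_0,p_0)$, and we put $n=2m_0p_0$. For $0<\eps<1/n$ and $F,G\in\R[s]_{\le n/2}$, define
\begin{equation}\label{eq:Phi}
\Phi_\eps(F,G)=(1-\eps)sF'G-(1+\eps)sFG'+\tfrac\eps2FG.
\end{equation}
On monomials we have
\begin{equation}\label{eq:Monomials}
\Phi_\eps(s^i,s^j)=\big(i-j+\eps(\tfrac12-i-j)\big)\,s^{i+j}.
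\end{equation}
For $0\le i,j\le n/2$, the coefficient in \eqref{eq:Monomials} is nonzero. By considering leading terms, we see that $\Phi_\eps(F,G)\neq0$ whenever $F$ and $G$ are nonzero.
\end{notation}

\subsection{Coupling two Wronskian plants}

\begin{lem}\label{lem:Coupled}
Let $W_1=W_2=\R[s]_{<m_0+p_0}$. There is a plant $M$ of order $n$ such that
\[
\chi_{M,L}=\pm\Phi_\eps(F,G)\qquad\text{for all }L\in X,
\]
where $F$ and $G$ are the Wronskians of the chosen bases of $L_1$ and $L_2$.
\end{lem}

\begin{proof}
Let $M(f,g)$ have as its entries the derivatives $f^{(j)}$ and $g^{(j)}$ for $0\le j\le p_0-2$, together with
\[
f^{(p_0-1)}+g^{(p_0-1)}\qquad\text{and}\qquad(1-\eps)sf^{(p_0)}+\tfrac\eps2f^{(p_0-1)}+(1+\eps)sg^{(p_0)}.
\]
Consider a maximal minor with $p_0$ columns from each of $W_1$ and $W_2$. Its Laplace expansion has two terms, according to which of the last two rows is assigned to $W_1$. The derivative of a Wronskian is obtained by differentiating its last row. So the minor equals $\pm\Phi_\eps(F,G)$.

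Now use the monomial bases, and distinguish the $p_0$ highest monomials in each. By \eqref{eq:Wronskian} and \eqref{eq:Monomials}, the distinguished minor has degree $n$, and the other minors of the type just considered have smaller degree. The only remaining nonzero maximal minors use $p_0+1$ columns from one summand and $p_0-1$ from the other. Each is a constant multiple of $s$ times a product of two Wronskians, so its degree is at most
\[
1+(p_0+1)(m_0-1)+(p_0-1)(m_0+1)=n-1.\qedhere
\]
\end{proof}

\subsection{Clusters of roots}

\begin{prop}\label{prop:Clusters}
If $\eps>0$ is sufficiently small, then $\Phi_\eps(F,G)\notin\R\cdot(s+1)^n$ for all nonzero $F,G\in\R[s]_{\le n/2}$.
\end{prop}

\begin{proof}
Suppose that $\Phi_\eps(F,G)=c(s+1)^n$. By Notation \ref{not:Equal}, $c\ne0$. Write $H=FG=\sum_{j=0}^nH_js^j$. Comparing extreme coefficients using \eqref{eq:Monomials} gives
\begin{equation}\label{eq:Ends}
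c=\tfrac\eps2H_0=-\eps(n-\tfrac12)H_n.
\end{equation}
In particular $H_0H_n<0$. So $H$ has $n$ roots in $\C^*$, and an odd number of them are positive. Here and below, roots are counted with multiplicity.

Give $\C^*$ the flat metric $\abs{ds}/\abs s$, and consider the union of the open discs of radius $1/n$ around the roots of $H$. Each of its connected components has diameter at most $2$. Let $\Omega$ be the union of those components that meet the positive real axis. Then $\Omega$ is stable under complex conjugation. It misses the negative real axis, which is at distance $\pi$ from the positive one. Therefore $\Omega$ contains an odd number of roots of $H$. If it contains $i$ roots of $F$ and $j$ roots of $G$, we conclude that
\begin{equation}\label{eq:Unbalanced}
\abs{i-j}\ge1.
\end{equation}

The boundary $\partial\Omega$ is a finite union of arcs, of total length at most $2\pi$. Each $s\in\partial\Omega$ is at distance at least $1/n$ from each root $z$ of $H$. Hence $\abs{s-z}\ge\kappa\max(\abs s,\abs z)$, for a constant $\kappa>0$ depending only on $n$. Multiplying over the roots, we get
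\[
\abs{H(s)}\ge\kappa^n\max\big(\abs{H_0},\abs{H_n}\abs s^n\big)\qquad\text{for }s\in\partial\Omega.
\]
On the other hand, \eqref{eq:Ends} gives
\[
\abs{c(s+1)^n}\le2^n\abs c\max\big(1,\abs s^n\big)\le2^nn\eps\max\big(\abs{H_0},\abs{H_n}\abs s^n\big).
\]
By \eqref{eq:Phi}, we have
\[
\frac{c(s+1)^n}{sH}=(1-\eps)\frac{F'}{F}-(1+\eps)\frac{G'}{G}+\frac{\eps}{2s}.
\]
Integrating over $\partial\Omega$ and using the two estimates, we obtain
\[
\abs{(1-\eps)i-(1+\eps)j}\le n\eps\,(2/\kappa)^n.
\]
By \eqref{eq:Unbalanced}, the left side is at least $1-n\eps$. This is a contradiction as soon as $n\eps\,(1+(2/\kappa)^n)<1$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:C} and Corollary \ref{cor:D}}\label{sec:ProofOfC}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let the two equal channels have size $(m_0,p_0)$. For these, take the plant of Lemma \ref{lem:Coupled}, with $\eps$ small. The Wronskians $F$ and $G$ are nonzero of degree at most $m_0p_0$, so this plant avoids $(s+1)^{2m_0p_0}$ by Proposition \ref{prop:Clusters}.

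Let $M$ be its direct sum with the Wronskian plants of the other channels. By Lemma \ref{lem:Operations}, $M$ has order $N$ and avoids $(s+1)^N$. For $n>N$, the same lemma shows that $M$ is a limit plant of order $n$ that avoids $s^n$. In either case, Proposition \ref{prop:Transfer}\eqref{it:Disc} shows that $(\cc,n)$ is obstructed.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
Apply Theorem \ref{thm:Wang}\eqref{it:WangEqual} if $n<N$, and Theorem \ref{thm:C} if $n\ge N$.
\end{proof}

\end{document}
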